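\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title{Saturation and the large scale geometry of automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathbf M}
\newcommand{\K}{\mathbf K}
\newcommand{\CC}{\mathfrak C}
\newcommand{\ku}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\inv}{^{-1}}
\newcommand{\del}{\;\big|\;}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autf}{Autf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}
\maketitle
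\tableofcontents

\section{Introduction}
C. Rosendal \cite{R} characterised by two conditions the countable structures whose automorphism group has a well-defined quasi-isometry type. The second condition says that a certain graph is connected. The first asks for a bound on the lengths of paths for every finite tuple, and it has usually been verified by means of stability or an independence relation. We show here that it follows from a local form of saturation, whatever the theory, and we find the optimal bound. We then determine what happens for theories that have no countable saturated model.

\subsection{Automorphism groups and orbital graphs}
We use the terminology of \cite{R}; the general theory is presented in \cite{book}. A subset $A$ of a Polish group $G$ has {\em property (OB) relative to $G$}, or is {\em coarsely bounded}, if every identity neighbourhood $V$ satisfies $A\subseteq (FV)^k$ for some finite $F\subseteq G$ and some $k$. If this holds for $A=G$, then $G$ has {\em property (OB)}, and if it holds for an identity neighbourhood, then $G$ has the {\em local property (OB)}. A compatible left-invariant metric is {\em maximal} if it dominates all others up to multiplicative and additive constants. Such a metric exists exactly when some open set with the relative property (OB) generates $G$, and it then defines the quasi-isometry type of $G$.

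Let $\M$ be a countable structure in a countable language. Tuples are finite and may be empty. We write $V_{\ov a}$ for the stabiliser of a tuple $\ov a$ in $\Aut(\M)$ and $\OO(\ov a)$ for its orbit, or {\em orbital type}. A finite family $\ku R$ of orbital types determines a graph $\X_{\ov a,\ku R}$ on $\OO(\ov a)$, in which distinct $\ov b$ and $\ov c$ are adjacent if $\OO(\ov b,\ov c)$ or $\OO(\ov c,\ov b)$ lies in $\ku R$. Its path metric, with values in $\N\cup\{\infty\}$, is denoted $\rho_{\ov a,\ku R}$.

By Theorem 1 of \cite{R}, the group $\Aut(\M)$ has a maximal metric if and only if some tuple $\ov a$ satisfies the following.
\begin{enumerate}
\item For every $\ov b$ extending $\ov a$, there are a finite family $\ku S$ and a number $n$ so that $V_{\ov a}\cdot\ov b$ lies in the ball of radius $n$ around $\ov b$ in $\X_{\ov b,\ku S}$.
\item The graph $\X_{\ov a,\ku R}$ is connected for some finite family $\ku R$.
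\end{enumerate}
For any such $\ov a$ and $\ku R$, the map $g\mapsto g\ov a$ is a quasi-isometry onto $\X_{\ov a,\ku R}$. Condition (1) on its own is equivalent to $V_{\ov a}$ having property (OB) relative to $\Aut(\M)$ (Lemma 9 of \cite{R}). Paths and products are related as follows. If $F\ni 1$ is finite and symmetric and $\ku R=\{\OO(\ov b,f\ov b)\mid f\in F\}$, then
\begin{equation}\tag{$*$}\label{dict}
\rho_{\ov b,\ku R}(\ov b,g\ov b)\leqslant n\iff g\in (V_{\ov b}F)^nV_{\ov b},
\end{equation}
and every graph $\X_{\ov b,\ku R}$ comes from such an $F$.

In \cite{R}, condition (1) is established for structures with an orbital independence relation (Theorem 3) and, with $\ov a$ empty, for saturated models of $\omega$-stable theories (Theorem 4). It also holds for locally Roelcke precompact groups, which were studied by J. Zielinski \cite{Z2} and by I. Ben Yaacov and T. Tsankov \cite{BT}. Recently, A. Moussa \cite{moussa} proved property (OB) for the separable saturated models of $\aleph_0$-stable and of locally $\aleph_0$-categorical theories in continuous logic. On the other hand, Zielinski \cite{Z1} showed that (1) may fail for every tuple in an atomic model of an $\omega$-stable theory.

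\subsection{Main results}
A connected graph of infinite diameter is never saturated, as it omits the type of a vertex infinitely far from a given one. To include such structures, we only ask for the realisation of types that stay close to a base tuple.

\begin{defi}
Let $\ov a$ be a tuple in $\M$ and $\ov c$ a tuple in $\M$ extending $\ov a$. A set of formulas $\Sigma(x_1,\ldots,x_m,\ov c)$ is {\em anchored at $\ov a$} if it is finitely satisfiable and, for each $i$, there is $d_i\in\M$ so that $\Sigma$ implies that $x_i$ realises $\tp(d_i/\ov a)$. We say that $\M$ is {\em locally saturated at $\ov a$} if it realises every set anchored at $\ov a$.
\end{defi}

A saturated structure is locally saturated at every tuple. The $\aleph_0$-regular tree, the integer Urysohn space and all connected components of saturated graphs are locally saturated at each of their points. Our first result removes condition (1) for all of these.

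\begin{thm}\label{main}
Suppose $\M$ is countable and locally saturated at $\ov a$. Then, for every open subgroup $V\leqslant V_{\ov a}$, there are a finite set $F\subseteq V_{\ov a}$ and an element $f\in V_{\ov a}$ so that
$$
V_{\ov a}=F\,Vf\inv Vf\,V.
$$
Hence $V_{\ov a}$ has property (OB) and condition (1) holds with $n=3$. Moreover, $\Aut(\M)$ has a maximal metric if and only if $\X_{\ov a,\ku R}$ is connected for some finite $\ku R$, in which case $g\mapsto g\ov a$ is a quasi-isometry onto this graph.
\end{thm}

With $\ov a$ empty, this shows that Theorem 4 of \cite{R} needs no assumption on the theory.

\begin{cor}\label{saturated}
The automorphism group of every countable saturated structure has property (OB).
\end{cor}

The same is true in continuous logic, where we obtain both of Moussa's boundedness results without their hypotheses on the theory.

\begin{thm}\label{metric}
Let $G$ be the automorphism group of a separable, approximately $\omega$-saturated metric structure. For every identity neighbourhood $U$, there are a finite $F\subseteq G$ and $f\in G$ so that $G=F\,Uf\inv Uf\,U$. In particular, $G$ has property (OB).
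\end{thm}

The arguments of \cite{R} based on independence give paths of length $2$. This cannot be achieved in general, even if we are free to choose the base tuple.

\begin{thm}\label{optimal}
There is a countable saturated structure $\mathbf N$ in which every tuple $\ov a$ has an extension $\ov b$ so that, for $V=V_{\ov b}$ and all finite $F\subseteq\Aut(\mathbf N)$,
$$
V_{\ov a}\not\subseteq VFVFV\qquad\text{and}\qquad V_{\ov a}\not\subseteq FVFVF.
$$
\end{thm}

Thus $n=3$ is optimal in Theorem \ref{main}, and none of the six factors of the product $FVFVFV$ can be left out.

A theory with uncountably many types has no countable saturated model. To treat all theories, we use a weaker notion familiar from models of arithmetic. Fix a G\"odel numbering of formulas, and recall that a set is {\em arithmetical in} $X\subseteq\N$ if it is definable in $(\N,+,\cdot,X)$. The structure $\M$ is {\em arithmetically saturated} if it realises every finitely satisfiable $\Sigma(\ov x,\ov c)$ for which $\Sigma(\ov x,\ov y)$ is arithmetical in $\tp(\ov c)$. Every countable structure has a countable elementary extension of this kind. We call $\M$ {\em locally arithmetically saturated at $\ov a$} if it realises all such sets that are anchored at $\ov a$. In this setting, condition (1) may fail, but the existence of a maximal metric is still a matter of connectedness alone.

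\begin{thm}\label{arith}
Suppose $\M$ is countable and locally arithmetically saturated at $\ov a$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Aut(\M)$ has a maximal metric.
\item[(ii)] $\Aut(\M)$ is finitely generated over each of its open subgroups.
\item[(iii)] Every tuple in $\M$ satisfies condition (2).
\end{itemize}
If they hold, then $g\mapsto g\ov a$ is a quasi-isometry onto every connected graph $\X_{\ov a,\ku R}$.
\end{thm}

Some saturation is needed here, since $\Z^\N$ satisfies (ii) but does not have the local property (OB).

Finally, we identify the obstruction to condition (1). Let $\CC$ be a monster model of $T=\Th(\M)$ containing $\M$, and let $\Autf(\CC)$ be the group generated by the pointwise stabilisers of small elementary submodels. The {\em Lascar group} is $\Gal(T)=\Aut(\CC)/\Autf(\CC)$; see \cite{CLPZ}. We treat it as an abstract group and write $\Gal_{\ov a}$ for the image in it of the stabiliser $\Aut(\CC/\ov a)$.

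\begin{thm}\label{galois}
Suppose $\M$ is countable and arithmetically saturated, or just locally arithmetically saturated at the empty tuple. Then a tuple $\ov a$ satisfies condition (1) if and only if, for every $\ov b$ in $\M$ extending $\ov a$, there is a finite $E\subseteq \Gal(T)$ with
$$
\Gal_{\ov a}\subseteq\langle \Gal_{\ov b}\cup E\rangle.
$$
Moreover, the following are equivalent.
\begin{itemize}
\item[(i)] $\Aut(\M)$ has a maximal metric.
\item[(ii)] $\Aut(\M)$ has property (OB).
\item[(iii)] $\Gal(T)$ is finitely generated over $\Gal_{\ov b}$ for every $\ov b$ in $\M$.
\end{itemize}
\end{thm}

The closest precedent for this is due to R. Kossak and J. H. Schmerl \cite{KS}. They proved that a countable recursively saturated model of Peano arithmetic is arithmetically saturated if and only if its automorphism group is finitely generated over every open subgroup. As we shall see, their result shows that recursive saturation would not suffice in Theorem \ref{galois}.

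Our methods come from L. Newelski's theorem that a type-definable Lascar strong type has finite diameter \cite{N1}, and from the work of Newelski and M. Petrykowski \cite{NP1,NP2} on countable coverings of groups and types by type-definable sets, where generation in three steps already appears. Lemma \ref{flow} below is a version of their covering argument, phrased with minimal flows as in \cite{N2}, and we claim no novelty for it. Proposition \ref{connected} is an effective counterpart of Newelski's theorem.

\section{Locally saturated structures}

\subsection{Homogeneity and coverings}
Note that local saturation and local arithmetical saturation both pass from $\ov a$ to its extensions and to its images under automorphisms.

\begin{lemma}\label{homog}
Suppose $\M$ is countable and locally arithmetically saturated at $\ov a$. If $\ov b,\ov c$ are tuples in $\M$ with $\tp(\ov b/\ov a)=\tp(\ov c/\ov a)$, then $\ov c\in V_{\ov a}\cdot\ov b$.
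\end{lemma}

\begin{proof}
For $d\in\M$, the set $\{\phi(x,\ov a,\ov c)\mid \M\models\phi(d,\ov a,\ov b)\}$ is anchored at $\ov a$ and computable from $\tp(\ov a,\ov b,\ov c,d)$. It is therefore realised in $\M$, and a back and forth argument gives the required automorphism.
\end{proof}

The next lemma and its proof are valid in both classical and continuous logic.

\begin{lemma}\label{flow}
Let $Y$ be the set of realisations in $\CC$ of a complete type $\pi$ over a tuple $\ov a$, and let $S$ be the compact space of types over $\ov a$ of pairs from $Y$. There is a non-empty closed set $Z\subseteq S$ with the following property. For every non-empty relatively open $O\subseteq Z$, there are $\ov d_1,\ldots,\ov d_k\in Y$ so that, for each $\ov c\in Y$, some $\ov e\in Y$ and $i\leqslant k$ satisfy
$$
\tp(\ov e,\ov c/\ov a)\in O\qquad\text{and}\qquad \tp(\ov e,\ov d_i/\ov a)\in O.
$$
\end{lemma}

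\begin{proof}
The group $H=\Aut(\CC/\ov a)$ acts transitively on $Y$. It also acts by homeomorphisms on the compact space of complete types over $\CC$ extending $\pi$. Let $I$ be a minimal non-empty closed invariant subset of this space. For $\xi\in I$ and $\ov c\in Y$, put $\xi[\ov c]=\tp(\ov e,\ov c/\ov a)$, where $\ov e\in Y$ is any realisation of the restriction of $\xi$ to $(\ov a,\ov c)$. Then $\xi[\ov c]$ is continuous in $\xi$, and $(h\xi)[h\ov c]=\xi[\ov c]$ for $h\in H$. So the compact set $Z=\{\xi[\ov c]\mid \xi\in I\}$ does not depend on $\ov c$.

Given $O$, the sets $W_{\ov c}=\{\xi\in I\mid \xi[\ov c]\in O\}$ are non-empty, open in $I$ and permuted by $H$. By minimality they cover $I$, and by compactness $I=W_{\ov d_1}\cup\ldots\cup W_{\ov d_k}$ for some $\ov d_i\in Y$. Thus, for each $\ov c$, there are $i$ and $\xi\in W_{\ov c}\cap W_{\ov d_i}$. Let $\ov e$ realise the restriction of $\xi$ to $(\ov a,\ov c,\ov d_i)$.
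\end{proof}

Observe that $(\ov d_1,\ldots,\ov d_k)$ may be replaced by any tuple with the same type over $\ov a$.

\subsection{Countable structures}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $V=V_{\ov b}$ for some $\ov b$ extending $\ov a$. Apply Lemma \ref{flow} to $\pi=\tp(\ov b/\ov a)$. Every type in $S$ is anchored at $\ov a$ and hence realised in $\M$, so $S$ is countable. By the Baire category theorem, $Z$ has an isolated point $r$, and we take $O=\{r\}$.

The type over $\ov a$ of the resulting tuple $(\ov d_1,\ldots,\ov d_k)$ is anchored at $\ov a$, so we may suppose that this tuple lies in $\M$. By Lemma \ref{homog}, $\ov d_i=f_i\ov b$ for some $f_i\in V_{\ov a}$. Likewise, realising $r(\ov b,\ov y)$ in $\M$, we find $f\in V_{\ov a}$ with $r=\tp(\ov b,f\ov b/\ov a)$. Put $F=\{f_1,\ldots,f_k\}$.

Let $g\in V_{\ov a}$. There are $\ov e$ and $i$ so that $(\ov e,g\ov b)$ and $(\ov e,f_i\ov b)$ both realise $r$. The type of $\ov e$ over $(\ov a,g\ov b,f_i\ov b)$ is anchored at $\ov a$, so we can take $\ov e$ in $\M$. Lemma \ref{homog} now gives $h,h'\in V_{\ov a}$ with
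$$
h\cdot(\ov b,f\ov b)=(\ov e,g\ov b)\qquad\text{and}\qquad h'\cdot(\ov b,f\ov b)=(\ov e,f_i\ov b).
$$
Then $g\in hfV$, $f_i\in h'fV$ and $h\in h'V$, whence $f_i\inv g\in Vf\inv VfV$. This proves the product formula, and so $V_{\ov a}$ has property (OB). The path $\ov b,\,f_i\ov b,\,\ov e,\,g\ov b$ shows that (1) holds with $n=3$, where $\ku S$ consists of $\OO(\ov b,f\ov b)$ and the $\OO(\ov b,f_j\ov b)$.

If some $\X_{\ov a,\ku R}$ is connected, Rosendal's criterion gives a maximal metric and the quasi-isometry. Conversely, a group with a maximal metric is generated by a set with the relative property (OB), and is therefore finitely generated over every open subgroup. By \eqref{dict}, some $\X_{\ov a,\ku R}$ is then connected.
\end{proof}

\subsection{Metric structures}
We refer to \cite{BBHU} for continuous logic. Tuples carry the maximum metric $d$, and $\partial(q,q')$ is the least distance between realisations in $\CC$ of the types $q$ and $q'$. Closed $\partial$-balls are closed in the compact logic topology. Following \cite{BU}, a complete metric structure $\M$ is {\em approximately $\omega$-saturated} if, for all tuples $\ov c$ in $\M$ and $\ov e$ in $\CC$ and all $\epsilon>0$, there is $(\ov c',\ov e')$ in $\M$ with the type of $(\ov c,\ov e)$ and with $d(\ov c,\ov c')<\epsilon$. We need the following standard substitute for Lemma \ref{homog}.

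\begin{lemma}\label{approx}
Suppose $\M$ is separable and approximately $\omega$-saturated. If $\ov b,\ov c$ are tuples in $\M$ with $\partial(\tp(\ov b),\tp(\ov c))<\epsilon$, then $d(g\ov b,\ov c)<\epsilon$ for some $g\in\Aut(\M)$.
\end{lemma}

\begin{proof}
Some realisation of $\tp(\ov b)$ in $\CC$ is at distance $<\epsilon$ from $\ov c$, and by approximate saturation there is one in $\M$. So it suffices to treat the case $\tp(\ov b)=\tp(\ov c)$, for all $\epsilon>0$.

Fix $\delta>0$. Starting from $\ov b_0=\ov b$ and $\ov c_0=\ov c$, construct tuples $\ov b_n,\ov c_n$ in $\M$ of the same type. At step $n$, append a point to one of the two tuples, and use approximate saturation to extend the other after moving it by less than $2^{-n}\delta$. Arrange that every point of a countable dense set is appended infinitely often on each side. The coordinates then converge to two dense sequences of the same type. These define an automorphism $g$ with $d(g\ov b,\ov c)\leqslant2\delta$.
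\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
Choose $\ov b$ and $\delta>0$ so that the symmetric set $W=\{g\in G\mid d(g\ov b,\ov b)<4\delta\}$ satisfies $W^2\subseteq U$. Apply Lemma \ref{flow} to $\pi=\tp(\ov b)$. All types in $S$ are realised in $\M$, so $S$ is covered by countably many closed $\partial$-balls of radius $\delta/2$. By the Baire category theorem, some non-empty relatively open $O\subseteq Z$ has $\partial$-diameter at most $\delta$.

Realise a type in $O$ by a pair in $\M$. By Lemma \ref{approx}, this pair is at distance $<\delta$ from some $(h_1\ov b,h_2\ov b)$ with $h_1,h_2\in G$. Putting $f=h_1\inv h_2$, we see that every type in $O$ is at distance $<2\delta$ from $r=\tp(\ov b,f\ov b)$. As before, we may take the tuples $\ov d_1,\ldots,\ov d_k$ associated with $O$ in $\M$. Choose $f_i\in G$ with $d(f_i\ov b,\ov d_i)<\delta$ and let $F=\{f_1,\ldots,f_k\}$.

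Given $g\in G$, find $\ov e$ in $\CC$ and $i$ with $\tp(\ov e,g\ov b),\tp(\ov e,\ov d_i)\in O$. There is $(\ov e',\ov c',\ov d')$ in $\M$ with the type of $(\ov e,g\ov b,\ov d_i)$ so that $d(\ov c',g\ov b)<\delta$ and $d(\ov d',\ov d_i)<\delta$. Pick $h\in G$ with $d(h\ov b,\ov e')<\delta$. Then $\tp(h\ov b,g\ov b)$ and $\tp(h\ov b,f_i\ov b)$ are both at distance $<4\delta$ from $r$. By Lemma \ref{approx}, some $t\in G$ satisfies $d(t\ov b,h\ov b)<4\delta$ and $d(tf\ov b,g\ov b)<4\delta$, whence
$$
h\inv g=(h\inv t)\cdot f\cdot\big((tf)\inv g\big)\in WfW.
$$
In the same way, $h\inv f_i\in WfW$. Therefore $f_i\inv g\in Wf\inv W^2fW\subseteq Uf\inv UfU$.
\end{proof}

\section{A Fra\"iss\'e class of coloured trees}
We view a finite tree as a structure with the ternary {\em median} operation, where $m(x,y,z)$ is the common vertex of the paths $[x,y]$, $[y,z]$ and $[x,z]$. A non-empty substructure $A$ of a finite tree $B$ is again a tree, two points being adjacent when no other point of $A$ lies between them. Moreover, $B$ is obtained from $A$ by subdividing edges and then attaching trees at vertices. A set of $n$ points generates a substructure consisting of these points and the branch points of their convex hull, so of size at most $2n$.

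Let $\ku K$ be the class of finite trees $A$ with an arbitrary symmetric colouring $c\colon A\times A\to\N\cup\{\infty\}$. Note that the diagonal is coloured too. The language consists of $m$ and the relations $C_n=\{(x,y)\mid c(x,y)=n\}$ for $n\in\N$; there is no symbol for $\infty$.

This is a Fra\"iss\'e class. Two members embed jointly into the tree obtained by connecting them with an edge. To amalgamate $B_1$ and $B_2$ over $A$, place along each edge of $A$ first the subdivision points of $B_1$ and then those of $B_2$, and attach all the remaining trees of $B_1$ and $B_2$ at their vertices. In both cases, the new pairs can be coloured at will. Let $\K$ be the Fra\"iss\'e limit.

\begin{lemma}
The structure $\K$ is saturated.
\end{lemma}

\begin{proof}
Consider the reducts to a finite language $\{m,C_0,\ldots,C_n\}$. If the reduct of $A\in\ku K$ is a substructure of the reduct of $B\in\ku K$, then we can recolour $A\times A$ within $B$, without changing the reduct, so that $A$ becomes a substructure of $B$. Hence the reduct of $\K$ has the extension property for the class of reducts, and is the Fra\"iss\'e limit of this class. The limit of a uniformly locally finite class in a finite language has quantifier elimination (Theorem 6.4.1 of \cite{hodges}). As $n$ is arbitrary, $\K$ has quantifier elimination.

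Now let $A\subseteq\K$ be a finite substructure and $d$ a point of an elementary extension. The substructure generated by $A$ and $d$ is a finite tree, by uniform local finiteness, and on it the $C_n$ are symmetric and disjoint. So it belongs to $\ku K$ and embeds into $\K$ over $A$. The image of $d$ realises $\tp(d/A)$.
\end{proof}

\begin{lemma}\label{trees}
Let $\ov b=(u,v)$ be a pair of distinct points of $\K$ and $V=V_{\ov b}$. For every finite $F\subseteq\Aut(\K)$, both $VFVFV$ and $FVFVF$ are proper subsets of $\Aut(\K)$.
\end{lemma}

\begin{proof}
We may suppose that $F$ is symmetric and contains $1$. Let $A$ be the finite substructure generated by the tuples $f\ov b$, $f\in F$, and let $N\in\N$ be a colour not occurring in $A$.

Consider the tree with six vertices $u,s,v,u',s',v'$ and edges $us$, $sv$, $u's'$, $s'v'$, $ss'$. Colour it so that $(u,v)$ and $(u',v')$ are both copies of $\ov b$ and $c(s,s)=c(s',s')=N$. Embed it into $\K$ over $\ov b$ and choose $g\in\Aut(\K)$ with $g\ov b=(u',v')$. Every $w\in\K$ satisfies
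$$
m(u,v,w)=s\qquad\text{or}\qquad m(u',v',w)=s'.
$$
Indeed, in the finite tree generated by these seven points, the paths $[u,v]$ and $[u',v']$ are disjoint and are joined by $[s,s']$. If the point of $[u,v]$ nearest to $w$ is not $s$, then the path from $w$ to $[u',v']$ passes through $s$ and ends at $s'$.

Suppose that $g=h_1f_1h_2f_2h_3$ with $h_i\in V$ and $f_i\in F$, and put $\ov e=h_1f_1\ov b$. Then $(\ov b,\ov e)\in\OO(\ov b,f_1\ov b)$ and $(\ov e,g\ov b)\in\OO(\ov b,f_2\ov b)$. So the substructures generated by $(\ov b,\ov e)$ and by $(\ov e,g\ov b)$ both embed into $A$ and omit the colour $N$. But, taking $w$ to be a coordinate of $\ov e$, we see that the first contains $s$ or the second contains $s'$. This contradiction shows that $g\notin VFVFV$.

For the other set, join two copies of $A$ by an edge and give colour $N$ to all pairs with one point in each copy. This yields $g\in\Aut(\K)$ with $c(x,gy)=N$ for all $x,y\in A$. If $g=f_1h_1f_2h_2f_3$ with $h_i\in V$ and $f_i\in F$, then
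$$
N=c(f_1u,\,gf_3\inv u)=c(f_1h_1u,\,f_1h_1f_2u)=c(u,f_2u),
$$
contrary to the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Let $\mathbf N$ be the disjoint union of copies $\K_0,\K_1,\ldots$ of $\K$ and of a countably infinite set without structure. Each $\K_i$ is named by a unary predicate and has its own copy of the language, with $m$ replaced by its graph. A formula involves only finitely many of these languages. Hence, in any model of $\Th(\mathbf N)$, the type of a tuple is determined by the types of its parts in the named pieces and the equalities among its other coordinates. It follows that $\mathbf N$ is saturated. Also, $\Aut(\mathbf N)=\prod_i\Aut(\K_i)\times S_\infty$.

Given $\ov a$, choose a copy $\K_i$ that it does not meet, and let $\ov b=(\ov a,u,v)$ for distinct $u,v\in\K_i$. The projection to $\Aut(\K_i)$ maps $V_{\ov a}$ onto $\Aut(\K_i)$ and $V_{\ov b}$ onto the stabiliser of $(u,v)$. Now apply Lemma \ref{trees}.
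\end{proof}

By the proof of Theorem 3 of \cite{R}, an orbital independence relation over $\ov a$ gives $V_{\ov a}=VFVFV$. So $\mathbf N$ has no such relation over any finite set, although Theorem \ref{main} applies to it.

\section{Arithmetically saturated structures}
Throughout this section, $\M$ is a countable first-order structure with theory $T$.

\subsection{Type-definability of the graph metrics}
For a complete type $p$ over $\emptyset$, let $S^2_p$ be the space of complete types $r(\ov x,\ov y)$ containing $p(\ov x)\cup p(\ov y)$. A finite set $R=\{r_1,\ldots,r_k\}\subseteq S^2_p$ defines a graph on the realisations of $p$ in $\CC$, in which two distinct tuples are adjacent if, in some order, they realise a type in $R$. Let $\rho_R$ be its path metric. An {\em $R$-formula} is a formula
$$
\chi(\ov x,\ov y)\;=\;\Big(\ov x=\ov y\;\vee\;\bigvee_{i=1}^k\big(\phi_i(\ov x,\ov y)\vee\phi_i(\ov y,\ov x)\big)\Big)
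$$
with $\phi_i\in r_i$. We write $\chi^n(\ov x,\ov y)$ for the formula saying that $\ov x$ and $\ov y$ are joined by a chain of $n$ steps, each satisfying $\chi$. Any finitely many $R$-formulas are implied by a single one. So, by compactness, $\rho_R(\ov x,\ov y)\leqslant n$ is defined by the partial type
$$
D^R_n(\ov x,\ov y)=\{\chi^n(\ov x,\ov y)\del \chi\text{ is an $R$-formula}\},
$$
which is computable from $r_1,\ldots,r_k$, uniformly in $n$.

When considering $\X_{\ov b,\ku R}$, we may discard the members of $\ku R$ that are not contained in $\OO(\ov b)\times\OO(\ov b)$. The others determine a finite set $R\subseteq S^2_{\tp(\ov b)}$, which we call the {\em set of types of $\ku R$}.

\begin{lemma}\label{paths}
Suppose $\M$ is locally arithmetically saturated at $\ov b$ and $R$ is the set of types of $\ku R$. Then $\rho_{\ov b,\ku R}=\rho_R$ on $\OO(\ov b)$.
\end{lemma}

\begin{proof}
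Clearly $\rho_R\leqslant\rho_{\ov b,\ku R}$. We prove the reverse inequality by induction on the value of $\rho_R$, the values $0$ and $\infty$ being trivial. Suppose that $\ov c,\ov d\in\OO(\ov b)$ and $\rho_R(\ov c,\ov d)=n+1$. Let $\ov e$ in $\CC$ be adjacent to $\ov c$ with $\rho_R(\ov e,\ov d)=n$. Since $\Aut(\M)$ is transitive on $\OO(\ov b)$, some neighbour $\ov e_0$ of $\ov c$ in $\X_{\ov b,\ku R}$ realises $\tp(\ov e/\ov c)$. The set
$$
\tp(\ov e_0/\ov c)\cup D^R_n(\ov x,\ov d)
$$
is realised by $\ov e$ and so is anchored at $\ov c$. It is computable from the type of a tuple listing $\ov c,\ov d,\ov e_0$ and representatives of the members of $\ku R$. Hence it is realised by some $\ov e_1$ in $\M$. By Lemma \ref{homog}, $\ov e_1\in V_{\ov c}\cdot\ov e_0$, so $\ov e_1$ is also a neighbour of $\ov c$ in $\X_{\ov b,\ku R}$. By induction, $\rho_{\ov b,\ku R}(\ov e_1,\ov d)\leqslant n$.
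\end{proof}

\subsection{Connectedness and boundedness}
The covering formulas in the next proof are modelled on the c-free formulas of \cite{N1,NP2}.

\begin{prop}\label{connected}
Suppose $\M$ is locally arithmetically saturated at $\ov a$, and let $\ov b$ extend $\ov a$. If $V_{\ov a}\cdot\ov b$ lies in a single connected component of $\X_{\ov b,\ku R}$, then it has finite diameter in this graph.
\end{prop}

\begin{proof}
Let $\pi=\tp(\ov b/\ov a)$. By Lemma \ref{homog}, $Y=V_{\ov a}\cdot\ov b$ is the set of realisations of $\pi$ in $\M$. Let $R$ be the set of types of $\ku R$ and write $\rho$ for the metric $\rho_{\ov b,\ku R}=\rho_R$. Assume for a contradiction that $\rho$ is unbounded on $Y$.

Call a formula $\phi(\ov x,\ov y)$ without parameters {\em covering} if there are $\theta\in\pi$ and $\ov d_1,\ldots,\ov d_k\in Y$ so that
$$
\M\models\forall\ov x\,\Big(\theta(\ov x)\to\bigvee_{i=1}^k\phi(\ov x,\ov d_i)\Big).
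$$
In this case, $\phi(\ov b,\ov d_i)$ holds for some $i$. Moving $\ov d_i$ to $\ov b$ by an element of $V_{\ov a}$, we see that $\phi(\ov x,\ov b)$ has a solution in $Y$.

For fixed $\phi$, $\theta$ and $k$, the requirements on $(\ov d_1,\ldots,\ov d_k)$ form a set of formulas computable from $\tp(\ov b)$, which is anchored at $\ov a$ as soon as it is finitely satisfiable. Hence $\phi$ is covering if and only if there are $\theta\in\pi$ and $k$ so that, for all $\theta'\in\pi$,
$$
\M\models\exists\ov y_1\ldots\ov y_k\,\Big(\bigwedge_i\theta'(\ov y_i)\;\wedge\;\forall\ov x\,\big(\theta(\ov x)\to\bigvee_i\phi(\ov x,\ov y_i)\big)\Big).
$$
Thus the set of covering formulas is arithmetical in $\tp(\ov b)$.

We claim that, for every covering $\phi$ and every $n$, there is an $R$-formula $\chi$ so that $\phi\wedge\neg\chi^n$ is covering. Let $\theta$ and $\ov d_1,\ldots,\ov d_k$ be witnesses for $\phi$. By hypothesis, $l=\max_i\rho(\ov b,\ov d_i)$ is finite. Choose $g\in V_{\ov a}$ with $\rho(\ov b,g\ov b)>2n+2l$. Then $\rho(\ov d_i,g\ov d_j)>2n$ for all $i,j$, so there is one $R$-formula $\chi$ for which all of the $\chi^{2n}(\ov d_i,g\ov d_j)$ are false. Consequently, every tuple $\ov c$ either fails all the formulas $\chi^n(\ov x,\ov d_i)$ or fails all the formulas $\chi^n(\ov x,g\ov d_j)$. If $\theta(\ov c)$ holds, then $\ov c$ also satisfies some $\phi(\ov x,\ov d_i)$ and, since $g$ fixes the parameters of $\theta$, some $\phi(\ov x,g\ov d_j)$. So $\theta$ and the $2k$ tuples $\ov d_i,g\ov d_j$ witness that $\phi\wedge\neg\chi^n$ is covering.

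Let $\phi_0$ be $\ov x=\ov x$, and let $\phi_{n+1}=\phi_n\wedge\neg\chi^n$ for the first $R$-formula $\chi$ that makes this formula covering. The set
$$
\pi(\ov x)\cup\{\phi_n(\ov x,\ov b)\del n\in\N\}
$$
is finitely satisfiable and hence anchored at $\ov a$. It is arithmetical in the type of a tuple listing $\ov b$ and representatives of the members of $\ku R$. So it has a realisation $\ov c$ in $\M$. But then $\ov c\in Y$ and $\rho(\ov c,\ov b)>n$ for all $n$, which contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arith}]
We noted in the proof of Theorem \ref{main} that (i) implies (ii), and (ii) is equivalent to (iii) by \eqref{dict}. If (iii) holds, then $\ov a$ satisfies (2), and by Proposition \ref{connected} it also satisfies (1). Rosendal's criterion now gives (i) and the quasi-isometry.
\end{proof}

\subsection{The Lascar group}
From now on, $\M$ is locally arithmetically saturated at the empty tuple, and thus at every tuple. Types found in $\CC$ need not be realised in $\M$. The following lemma allows us to exchange them for types that are.

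\begin{lemma}\label{basis}
Let $\ov b$ be a tuple in $\M$, $p=\tp(\ov b)$ and $W$ a set of $k$-tuples of formulas that is arithmetical in $p$. Suppose that $r_1\times\ldots\times r_k\subseteq W$ for some $r_i\in S^2_p$. Then such $r_i$ can be found of the form $r_i=\tp(\ov b,f_i\ov b)$ with $f_i\in\Aut(\M)$.
\end{lemma}

\begin{proof}
Code $k$-tuples of sets of formulas by points of $2^\N$. If $(r_1,\ldots,r_k)$ fails one of the requirements $r_i\in S^2_p$ and $r_1\times\ldots\times r_k\subseteq W$, then a finite initial segment of its code witnesses this. So the solutions are the infinite branches of a binary tree arithmetical in $p$. By K\"onig's lemma, a node lies on an infinite branch exactly when it has extensions of all lengths. Hence the leftmost infinite branch is arithmetical in $p$. For the solution that it codes, each $r_i(\ov b,\ov y)$ is anchored at the empty tuple and so is realised in $\M$. By Lemma \ref{homog}, the realisation lies in $\OO(\ov b)$.
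\end{proof}

We next show that a single orbital type accounts for all of $\Autf(\CC)$.

\begin{lemma}\label{lascar}
Let $\ov b$ be a tuple in $\M$ and $p=\tp(\ov b)$. There is $f\in\Aut(\M)$ so that, for $r=\tp(\ov b,f\ov b)$, we have $\rho_{\{r\}}(\ov c,\ov c')\leqslant4$ whenever $\ov c,\ov c'$ realise $p$ and have the same type over some small model $\mathbf P\prec\CC$.
\end{lemma}

\begin{proof}
Let $W$ be the set of formulas $\phi(\ov x,\ov y)$ for which there are $\theta\in p$ and $k$ so that $T$ contains the sentence
$$
\exists\ov z_1\ldots\ov z_k\;\forall\ov y\,\Big(\theta(\ov y)\to\bigvee_{i=1}^k\exists\ov x\,\big(\phi(\ov x,\ov y)\wedge\phi(\ov x,\ov z_i)\big)\Big).
$$
This set is arithmetical in $p$. Let $Z\subseteq S^2_p$ be given by Lemma \ref{flow}. If $\phi$ belongs to a type in $Z$, then applying that lemma to $O=\{q\in Z\mid\phi\in q\}$, and using compactness to find $\theta$, we get $\phi\in W$. Thus every type in $Z$ is contained in $W$. By Lemma \ref{basis}, there is $f\in\Aut(\M)$ with $r=\tp(\ov b,f\ov b)\subseteq W$.

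Let $\ov c,\ov c'$ and $\mathbf P$ be as in the statement, and let $\phi\in r$. The displayed sentence has witnesses in $\mathbf P$. So some $\ov d$ in $\mathbf P$ satisfies $\exists\ov x\,(\phi(\ov x,\ov c)\wedge\phi(\ov x,\ov d))$, and the same then holds with $\ov c'$ in place of $\ov c$. By compactness, there are $\ov e,\ov d,\ov e'$ in $\CC$ so that $(\ov e,\ov c)$, $(\ov e,\ov d)$, $(\ov e',\ov d)$ and $(\ov e',\ov c')$ all realise $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{galois}]
Fix $\ov b$ extending $\ov a$ and put $p=\tp(\ov b)$, $\pi=\tp(\ov b/\ov a)$ and $H=\Aut(\CC/\ov b)$. We show that $V_{\ov a}\cdot\ov b$ is bounded in some $\X_{\ov b,\ku R}$ if and only if $\Gal_{\ov a}\subseteq\langle\Gal_{\ov b}\cup E\rangle$ for some finite $E$. Note that \eqref{dict} also holds in $\CC$, where orbital types are types.

Suppose that $V_{\ov a}\cdot\ov b$ lies within distance $n$ of $\ov b$ in $\X_{\ov b,\ku R}$, and let $R$ be the set of types of $\ku R$. Then $\pi(\ov x)$ implies $D^R_n(\ov b,\ov x)$. Otherwise, some $\pi(\ov x)\cup\{\neg\chi^n(\ov b,\ov x)\}$ would be consistent and hence realised in $\M$, necessarily in $V_{\ov a}\cdot\ov b$. By \eqref{dict}, it follows that $\Aut(\CC/\ov a)\subseteq(HF)^nH$ for some finite $F\subseteq\Aut(\CC)$. Let $E$ be the image of $F$ in $\Gal(T)$.

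Conversely, suppose $E$ is given. Choose a finite symmetric $F\subseteq\Aut(\CC)$ containing $1$, a lift of each element of $E$ and an extension of the automorphism $f$ from Lemma \ref{lascar}. By that lemma, $\langle H\cup F\rangle$ contains the pointwise stabiliser of every small model and hence contains $\Autf(\CC)$. It therefore contains $\Aut(\CC/\ov a)$. Let $R=\{r_1,\ldots,r_k\}$ consist of the types $\tp(\ov b,h\ov b)$ with $h\in F$. Then $\rho_R$ is finite on the set $Y$ of realisations of $\pi$ in $\CC$.

Apply Lemma \ref{flow} to $\pi$. The closed conditions $D^R_n$ cover $Z$, so by the Baire category theorem one of them holds on a non-empty relatively open $O\subseteq Z$. Every point of $Y$ is then within distance $2n$ of one of finitely many points of $Y$. Thus $\rho_R$ is bounded on $Y$, and $\pi(\ov x)$ implies $D^R_l(\ov b,\ov x)$ for some $l$.

Let $W$ be the set of tuples $(\phi_1,\ldots,\phi_k)$ so that $\pi(\ov x)$ implies $\chi^l(\ov b,\ov x)$, where $\chi$ is built from the $\phi_i$ as in the definition of $R$-formulas. Then $W$ is arithmetical in $p$ and contains $r_1\times\ldots\times r_k$. Lemma \ref{basis} gives a finite family $\ku R'$ of orbital types in $\M$ whose set of types $R'$ is such that $\pi(\ov x)$ implies $D^{R'}_l(\ov b,\ov x)$. By Lemma \ref{paths}, $V_{\ov a}\cdot\ov b$ lies within distance $l$ of $\ov b$ in $\X_{\ov b,\ku R'}$.

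This proves the first assertion. Taking $\ov a$ empty, we get the equivalence of (ii) and (iii). Clearly (ii) implies (i). Finally, if (i) holds, then every tuple satisfies (2) by Theorem \ref{arith}. So the empty tuple satisfies (1) by Proposition \ref{connected}, and this is (ii).
\end{proof}

Recall that the {\em Lascar strong types} are the orbits of $\Autf(\CC)$, so the number of them contained in $\tp(\ov b)$ is the index of $\Gal_{\ov b}$ in $\Gal(T)$. By naming the base tuple, we obtain another class of structures for which condition (1) is redundant.

\begin{cor}
Let $\mathbf P$ be a countable structure that is locally arithmetically saturated at $\ov a$. Suppose that every type over $\ov a$ realised in $\mathbf P$ splits into finitely many Lascar strong types over $\ov a$. Then $V_{\ov a}$ has property (OB), and $\Aut(\mathbf P)$ has a maximal metric if and only if $\ov a$ satisfies condition (2).
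\end{cor}

\begin{proof}
The expansion $(\mathbf P,\ov a)$ is locally arithmetically saturated at the empty tuple and satisfies (iii) of Theorem \ref{galois}. Its automorphism group is $V_{\ov a}$. The last claim follows as in Theorem \ref{main}.
\end{proof}

\section{Examples}
We end by checking the hypotheses in some concrete cases and by showing the limits of the results.

\begin{exa}[Oligomorphic balls]
Let $\M$ be a connected graph with a vertex $a$ so that $V_a$ has finitely many orbits on each power of each ball around $a$. This includes locally finite graphs, the $\aleph_0$-regular tree and the integer Urysohn space. A set $\Sigma(\ov x,\ov c)$ anchored at $a$ confines $\ov x$ to a power of a ball, and this power has only finitely many $\ov c$-definable subsets. So $\Sigma$ is realised, and $\M$ is locally saturated at $a$.
\end{exa}

\begin{exa}[Components of saturated graphs]
Let $\mathbf X$ be a connected component of a countable saturated graph $\mathbf P$ and let $a\in\mathbf X$. By Gaifman's theorem \cite{gaifman}, each formula is equivalent in $\mathbf X$ to one whose quantifiers are restricted to a ball of fixed radius around its free variables. On tuples from $\mathbf X$, such a formula has the same truth value in $\mathbf X$ as in $\mathbf P$. A set anchored at $a$ in $\mathbf X$ thus becomes a finitely satisfiable set in $\mathbf P$, to which we may add bounds on the distances from its variables to $a$. Any realisation in $\mathbf P$ then lies in $\mathbf X$, so $\mathbf X$ is locally saturated at $a$.

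By Theorem \ref{main}, $\Aut(\mathbf X)$ has the local property (OB). Suppose moreover that it is transitive on vertices and has finitely many orbits on edges. If $\ku R$ consists of the orbital types of the edges, then $\X_{a,\ku R}=\mathbf X$. Hence $\Aut(\mathbf X)$ is quasi-isometric to $\mathbf X$.
\end{exa}

\begin{exa}[Real closed fields and arithmetic]
If the definable closure of $\emptyset$ is an elementary submodel, then $\Gal(T)$ is trivial. So the automorphism group of every countable arithmetically saturated model of $T$ has property (OB). This applies to real closed fields and to all completions of Peano arithmetic, none of which has a countable saturated model.

Suppose instead that $\M$ is a countable model of Peano arithmetic that is recursively saturated but not arithmetically saturated. By the theorem of Kossak and Schmerl quoted in the introduction, $\Aut(\M)$ is not finitely generated over some open subgroup, and so has no maximal metric. Thus Theorem \ref{galois} fails for recursive saturation.
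\end{exa}

\begin{exa}[Successor and congruences]
Let $T$ be the theory of $\Z$ with the successor function and the binary relations of congruence modulo $n$, for $n\geqslant2$. As a reduct of $\Th(\Z,+,1)$, it is superstable. We may take $\CC$ to be the reduct of a monster model of the latter theory, so that translations are automorphisms. For every point $a$, the set $a+\Z$ is then an elementary submodel fixed pointwise by $\Aut(\CC/a)$. Hence $\Gal_a$ is trivial.

Every automorphism permutes the $n$ classes modulo $n$ by a rotation. This defines a homomorphism from $\Aut(\CC)$ to the profinite completion $\widehat\Z$, which is onto by saturation. It is trivial on $\Autf(\CC)$, because every model meets every class. So $\Gal(T)$ is uncountable, and in particular not finitely generated.

By Theorem \ref{galois}, the automorphism group of any countable arithmetically saturated model of $T$ has the local property (OB) but no maximal metric. Thus arithmetical saturation does not suffice in Theorem \ref{main} or Corollary \ref{saturated}, even for superstable theories.
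\end{exa}

\end{document}
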